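\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\DD}{\mathsf D}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\ee}{\mathbf e}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\bias}{bias}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title[Zero--One Solutions of Polynomial Congruences]{A Linear Bound for Zero--One Solutions of Polynomial Congruences to an Arbitrary Modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\DD_d(G)$ be the least $n$ such that every polynomial of degree at most $d$ in $n$ variables, with coefficients in a finite abelian group $G$ and no constant term, vanishes at a nonzero point of $\{0,1\}^n$. For $d=1$ this is the Davenport constant. Baker and Schmidt asked in 1980 how large $\DD_d(G)$ is. For a cyclic group of prime power order $m$ the value is $d(m-1)+1$, but this formula fails for other moduli. We determine the order of magnitude in every fixed degree and rank: if $G$ has rank at most $r$, then
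$$\DD_d(G)\le C(d,r)\exp(G).$$
Consequently, for every modulus $m$, any $C(d,1)m$ sets covering no point more than $d$ times have a nonempty subfamily whose union has cardinality divisible by $m$. Up to the value of the constant, this removes the prime power hypothesis from a theorem of Alon, Kleitman, Lipton, Meshulam, Rabin, and Spencer.
\end{abstract}
\maketitle

\section{Introduction}

The Davenport constant of a finite abelian group $G$ is the number of variables that forces a homogeneous linear equation over $G$ to have a nontrivial solution in zeros and ones. In 1980, Baker and Schmidt \cite{BS80} raised the same question in higher degree. Let $\DD_d(G)$ be the least $n$ such that every map
$$P(x)=\sum_{1\le|A|\le d}P_A\prod_{i\in A}x_i,\qquad P_A\in G,$$
has a zero in $\{0,1\}^n\setminus\{0\}$. For the cyclic group $C_m$, this is a question about one polynomial congruence modulo $m$.

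The invariant also occurs in extremal set theory. Alon, Kleitman, Lipton, Meshulam, Rabin, and Spencer \cite{AKLMRS} defined $f_d(m)$ as the least $t$ such that any $t$ finite sets covering no point more than $d$ times have a nonempty subfamily whose union has cardinality divisible by $m$. Inclusion--exclusion leads to $f_d(m)=\DD_d(C_m)$; see \cite{AKLMRS,Gr03}. A construction in \cite{AKLMRS} gives
\begin{equation}\label{eq:lower}
f_d(m)\ge d(m-1)+1.
\end{equation}
For prime powers $m$, equality holds by extensions of Chevalley's theorem \cite{Sc74,BS80,AKLMRS}. It does not hold in general: the polynomials of Barrington, Beigel, and Rudich \cite{BBR94} show that $f_d(6)$ grows at least quadratically in $d$; see \cite{Gr03}. These examples leave open the dependence on the modulus.

\begin{problem}[The problem of Baker and Schmidt in fixed degree]\label{prob}
Determine the order of magnitude of $\DD_d(C_m)=f_d(m)$ for fixed $d$. Is it linear in $m$, as it is along prime powers?
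\end{problem}

Much is known when $d=1$. Alon and Dubiner \cite{AD95} proved a bound which gives $\DD_1(C_m^r)=O_r(m)$, and Girard \cite{Gi18} showed that $\DD_1(C_m^r)\sim rm$. Recently Gao, Geroldinger, Wang, and Zeng \cite{GGWZ} obtained the exact value for fixed $r$ and large $m$. The usual passage from primes to composite moduli relies on the fact that a union of disjoint solutions is a solution, and this fails for $d\ge2$. One can instead make all unions of several blocks into solutions, as in \cite{TB98}, but this loses a power of the modulus. We know of no earlier bound, valid for all $m$, in which the exponent of $m$ is independent of $d$.

We answer Problem~\ref{prob} affirmatively. More generally, Theorem~\ref{thm:main} states that
$$\DD_d(G)\le C(d,r)\exp(G)$$
for all groups of rank at most $r$. By \eqref{eq:lower}, only the constant can be improved. We give no explicit value for it.

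The difficulty lies in polynomials such as $\sum x_{2i-1}x_{2i}$. They have very large rank, but in $O(m)$ variables they are far from equidistributed modulo $m$. We show that, after removing terms of small rank, every obstruction of this kind is \emph{sparse}: each variable occurs in only $(\log m)^{O(1)}$ monomials. Sparse polynomials can then be moved through a full period by changing parities on disjoint monomials. The distributional induction we use is related to that of Bogdanov and Viola \cite{BV10}, and our minimal counterexample is a version of the regularization in \cite{Sch85,GT09}. For a fixed prime, equidistribution on restricted alphabets was proved by Gowers and Karam \cite{GK22}. Apart from standard facts, the proof needs two published theorems, due to Wooley \cite{Wo98} and Mili\'cevi\'c \cite{Mi19}. Both are stated where they are used.

Section~\ref{sec:notation} collects preliminary estimates. Section~\ref{sec:forms} proves a decomposition theorem for symmetric forms to an arbitrary modulus, and Section~\ref{sec:model} uses it for the reduction to sparse polynomials. Problem~\ref{prob} is solved in Section~\ref{sec:main}.

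\section{Notation and preliminaries}\label{sec:notation}

We write $\ee(t)=\exp(2\pi it)$, and $\|t\|$ is the distance from $t$ to $\ZZ$. Intervals consist of integers unless they are called real.

The degree $d$ is fixed. All other objects are terms of sequences along which $m\to\infty$, and assertions are meant for all but finitely many terms. A quantity is \emph{bounded} if it is $O(1)$ and \emph{moderate} if it is at most $(\log m)^{O(1)}$. A probability is \emph{appreciable} if it is at least $2^{-L}$ with $L$ moderate. In Sections~\ref{sec:notation}--\ref{sec:model}, the bounds in each conclusion depend only on the bounds in the hypotheses.

Polynomials on $\{0,1\}^V$ are multilinear, and we identify monomials with subsets of $V$. A \emph{list} $P$ is a sequence of moderately many integer polynomials, each homogeneous of a degree in $[1,d]$. Its coefficient vector at a monomial $A$ is $P_A$, and its sublist of degree $w$ is $P_{(w)}$. A list is \emph{sparse} if each variable lies in moderately many of its monomials. To \emph{delete} a variable is to set it to zero and remove it from $V$.

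A multilinear map $\theta:\ZZ^{I_1}\times\cdots\times\ZZ^{I_\nu}\to\mathbb Q$ has \emph{level} $m$ if $m\theta$ is integral. Put $\bias(\theta)=\EE\,\ee(\theta(z_1,\ldots,z_\nu))$, with the $z_j$ uniform modulo $m$. This is the probability that fixing all arguments but a chosen one leaves an integral linear form. Hence the bias does not decrease under an integer linear substitution in an argument, and in particular under restriction of the index sets.

We use four standard facts. Primes and superscripts on random variables denote independent copies.

\begin{itemize}
\item[(F1)] For $F\ge0$ and independent $h_1,\ldots,h_k$, Jensen's inequality gives
$$\EE\prod_{a\in[1,J]^k}F\bigl(h_1^{(a_1)},\ldots,h_k^{(a_k)}\bigr)\ge(\EE F)^{J^k}.$$
\item[(F2)] Let $y_1,\ldots,y_\nu$ be independent, and put $h_j=y_j-y_j'$. Suppose that the alternating sum of $f$ over $\prod_j\{y_j,y_j'\}$ is $\theta(h_1,\ldots,h_\nu)$ modulo $1$. Then the Cauchy--Schwarz inequality gives
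$$|\EE\,\ee(f(y))|^{2^\nu}\le\EE\,\ee(\theta(h))=\EE_h\bigl|\EE_{y_\nu}\ee(\theta(h_1,\ldots,h_{\nu-1},y_\nu))\bigr|^2.$$
\item[(F3)] If a finite abelian group with an invariant pseudometric has a subset of density $\delta$ and diameter $\rho$, then it splits into at most $1/\delta$ classes of diameter at most $2\rho$. To see this, take a maximal family of disjoint translates of the subset.
\item[(F4)] If $y_1,y_2$ are independent and uniform on intervals of at least $B$ integers, and $a\in\NN$, then $y_1+ay_2$ lies in a given class modulo $m$ with probability at most $(1+a/B)(1+m/(aB))/m$.
\end{itemize}

\begin{lemma}\label{lem:density}
Let $r$ integer polynomials in any number of variables have degree at most $d$ and no constant term. For every $M$, a uniformly random point modulo $M$ is a common zero modulo $M$ with probability at least $M^{-k}$, where $k=k(d,r)\le(2r)^{O_d(1)}$.
\end{lemma}

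\begin{proof}
Wooley \cite{Wo98} proved that $r'$ rational forms of degree $D$ in more than $(r'D^2)^{2^{D-1}}$ variables have a nontrivial common $p$-adic zero, for every prime $p$. Let $k$ exceed this bound for $r'=dr$ and $D=d!$. Given $u_1,\ldots,u_k$, substitute $\sum t_iu_i$ into the homogeneous components of our polynomials, and raise these to degree $D$. Wooley's theorem and the Chinese remainder theorem give a zero $t$ that is primitive modulo $M$. There are at most $M^k$ such vectors $t$, and for each of them $\sum t_iu_i$ is uniform when the $u_i$ are independent and uniform. The union bound finishes the proof.
\end{proof}

A random integer $h$ is \emph{$\lambda$-spread} if $|\EE\,\ee(\alpha h)|\le\exp(-\lambda\|\alpha\|^2)$ for all $\alpha\in m^{-1}\ZZ$. For example, $h$ is $1$-spread if it takes each of the values $0,1$ with probability at least $1/8$.

\begin{lemma}\label{lem:change}
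Let $\theta$ have level $m$, with $2\le\nu\le d$ and $\sum|I_j|\le m^2$, and let $1/\lambda$ be moderate. Then $\bias(\theta)$ is appreciable in either of the following cases.
\begin{enumerate}
\item[(i)] The vectors $h_1,\ldots,h_{\nu-1}$ have independent $\lambda$-spread coordinates, and the linear form $\theta(h_1,\ldots,h_{\nu-1},\cdot)$ is integral with appreciable probability.
\item[(ii)] Each index is kept independently with probability at least $\lambda$, and the resulting restriction of $\theta$ has appreciable expected bias.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $0\le\gamma_i\le1$, let $F(h)$ be the product of the $\gamma_i$ over the nonintegral coefficients $i\in I_\nu$ of $\theta(h,\cdot)$. For $h$ as in (i), put
$$z_j=\sum_{0\le i\le\log_2m}2^i\sum_{l=1}^{\lceil80\lambda^{-1}\log m\rceil}h_j^{(i,l)}.$$
The number $J$ of summands is moderate. For $\alpha\in m^{-1}\ZZ\setminus\ZZ$, some $i$ in this range satisfies $\|2^i\alpha\|\ge1/4$. Thus the nontrivial Fourier coefficients of each coordinate of $z$ are at most $m^{-5}$ in absolute value, and $z$ has density at most $2$ relative to the uniform distribution. By multilinearity, $F(z)$ is at least the product in (F1). So the uniform mean of $F$ is at least $\frac12(\EE F(h))^{J^{\nu-1}}$. Taking $\gamma_i=0$ proves (i).

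For (ii), let $h_j$ be uniform on the kept indices and zero elsewhere, and let $\gamma_i$ be the probability of dropping $i$. Then $\EE F(h)$ is the expected bias. The uniform mean of $F$ is the probability that $\theta(\cdot,z_2,\ldots,z_{\nu-1},h_\nu)$ is integral for uniform $z_j$. It is appreciable, so (i) applies.
\end{proof}

\begin{lemma}\label{lem:box}
Let $S$ be a sparse list on $\{0,1\}^V$, let $M\le m^2$, and let $\Lambda$ be moderate. There are a set $Z\subseteq V$ with $|Z|\le m/\Lambda$, an integer $B$ with $m/B$ moderate, and a sparse list $S'=(S'_1,\ldots,S'_k)$ on $\{0,1\}^{V\setminus Z}$ with coefficients $0,\pm1$, with the following property. For suitable integer vectors $v_i$, $z^0$ and points $x_z\in\{0,1\}^Z$,
$$S(b)\equiv\sum_iS'_i(b)v_i,\qquad S(b+x_z)\equiv\sum_i\bigl(S'_i(b)+z_i^0+z_i\bigr)v_i\pmod M$$
for all $b\in\{0,1\}^{V\setminus Z}$ and $z\in[0,B]^k$. Moreover, $v_i$ is supported on the positions of $S_{(\deg S_i')}$.
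\end{lemma}

\begin{proof}
Work in $(\ZZ/M)^{|S|}$, which has order at most $2^\ell$ with $\ell$ moderate. A \emph{signed sum} is a combination with coefficients $0,\pm1$. A sequence in which no term is a signed sum of its predecessors has distinct subset sums, so its length is at most $\ell$.

We proceed in rounds. Within a round, choose a set $A$ of at most $d$ available variables such that $S(1_A)$ is not a signed sum of the values already chosen in that round. Make $A$, and all variables sharing a monomial with a variable of $A$, unavailable. Repeat as long as possible. The value of $S$ is then additive over the chosen sets and the available variables.

Let $H_i$ be generated by the values $S(1_A)$ available at the start of round $i$, and put $B'=2^d\ell B$. These groups decrease, so $H_i=H_{i+B'}$ for some $i\le\ell B'+1$. Stop at the start of round $i+B'$, and let $Z$ consist of the unavailable variables. We can take $m/B$ moderate and $|Z|\le m/\Lambda$.

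By M\"obius inversion, the coefficients $S_A$ with $A\cap Z=\emptyset$ generate $H_i$. Each of them is a signed sum of the values chosen in any $2^d$ rounds. In each degree, greedily select coefficients until all the others are signed sums of them. This gives $v_1,\ldots,v_k$ with $k\le\ell$, and the list $S'$. Assign $B$ disjoint groups of $2^d$ of the last $B'$ rounds to each $v_j$. Each group supports two points whose values lie in $H_i$ and differ by $v_j$. Selecting one point from every group gives the points $x_z$.
\end{proof}

We always use this lemma with $z$ a sum of $K$ independent uniform points of $[0,\lfloor B/K\rfloor]^k$, where $K$ is moderate. Then
\begin{equation}\label{eq:smooth}
|\EE\,\ee(\xi\cdot z)|\le2^{-K}\quad\text{unless }\|\xi_i\|\le K/B\text{ for every }i.
\end{equation}

\section{Decomposition of symmetric forms}\label{sec:forms}

Let $\cG$ be a graph of moderate maximum degree on a finite set $V$. A \emph{tuple} is a family of vectors in $\ZZ^V$ whose supports are pairwise disjoint and have an independent union. A \emph{form of order $\nu$} is a rational function on the $\nu$-subsets of $V$, that is, a function with values in $\mathbb Q$. It extends multilinearly and symmetrically to $\nu$-tuples. Fixing some of its arguments gives a \emph{contraction}. Forms are multiplied by the rule
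$$(\alpha\beta)(A)=\sum_{A=B\sqcup C}\alpha(B)\beta(C).$$
In this section $\equiv$ denotes congruence modulo $1$. For a family $F$ of forms, a tuple is \emph{$F$-null} if every member of $F$ is $\equiv0$ on all its subtuples of the appropriate size. A form $T$ of order $\nu$ and level $q$ is \emph{$q$-decomposable} if, after removing moderately many vertices,
$$T\equiv\frac1{\nu!\,q}\sum_j\alpha_j\beta_j$$
on all $\nu$-tuples. Here the sum has moderate length, and $\alpha_j,\beta_j$ are integral forms of positive order.

The following result is in the spirit of the polynomial bounds for partition rank over finite fields \cite{Ja20,Mi19}, and it eliminates constraints one order at a time, as in \cite{Mi19}. We need it for arbitrary moduli and for independent supports. The factor $\nu!$ accounts for divided powers, which also appear in \cite{TZ12}.

\begin{theorem}\label{thm:forms}
Let $T$ have order $\nu\le d$ and level $q\le m^{O(1)}$. Let $F$ consist of moderately many forms with orders in $[1,\nu-1]$ and a common level $m^{O(1)}$. If $T\equiv0$ on all $F$-null $\nu$-tuples, then $T$ is $q$-decomposable.
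\end{theorem}

We use the following observation. Given a tuple of at most $d$ vectors and moderately many forms of a common level $m^{O(1)}$, we can shrink the supports to moderate size without changing any value on a subtuple modulo $1$. Indeed, treat one vector at a time. The values involving it define a homomorphism into a group of order at most $2^L$ with $L$ moderate. The image of the lattice on its support is generated by the images of at most $L$ basis vectors. The resulting bound does not depend on $\cG$.

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
We use induction on $\nu$, the case $\nu=1$ being trivial. Suppose that $F$ consists of forms $\beta=(\beta_i)$ of order $e$ and a family $F_0$ of forms of smaller order. An \emph{edge} of a tuple $x$ is an $e$-set $I$ of positions with $\beta(x_I)\not\equiv0$. Consider the assertion
\begin{equation}\tag{$*_{e,k}$}
T\equiv0\text{ on every $F_0$-null $\nu$-tuple without $k$ disjoint edges.}
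\end{equation}
The hypothesis is $(*_{\nu-1,1})$. For $ke\le\nu$, we shall pass from $(*_{e,k})$ to $(*_{e,k+1})$ by subtracting a $q$-decomposable form of level $q$, changing $F$, and removing moderately many vertices. Once $ke>\nu$, we may discard $\beta$ and continue with $e-1$. The theorem follows after boundedly many steps.

\smallskip\noindent\emph{Auxiliary blocks.}
We build an $F_0$-null tuple $w$ from blocks of $e$ vectors, so that every edge of $w$ is a block. The blocks are chosen in batches. Add a block to the current batch whenever this is possible with a $\beta$-value outside the subgroup generated by the values already in that batch. Otherwise close the batch. Each batch has moderate size, and the subgroups generated by successive batches decrease. After moderately many batches, the last $2\nu+2^\nu$ of them therefore generate the same subgroup $H$. We number these batches starting from $1$. By the observation, all supports can be kept moderate.

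Let $F'$ consist of all contractions of members of $F$ by subtuples of $w$, including the empty one, that have order in $[1,e-1]$. Let $x$ be an $F'$-null tuple avoiding the support of $w$ and its neighbours. Then $x\cup w$ is $F_0$-null, no edge meets both $x$ and $w$, and all values $\beta(x_I)$ lie in $H$. We consider tuples whose vectors are integer combinations of disjoint subfamilies of $x\cup w$. They too are $F_0$-null, with $\beta$-values in $H$.

If batch $j$ has blocks $w^a$, then $(\sum c_aw_1^a,\sum w_2^a,\ldots,\sum w_e^a)$ has value $\sum c_a\beta(w^a)$. Thus the batch provides a block $w_j(h)$ of any value $h\in H$.

Suppose that a $\nu$-tuple $(u^1,\ldots,u^k,y)$ has no edges other than its blocks $u^j$. Let $v$ be a block of value $-\beta(u^1)$ from an unused batch. Expand $T(u^1+v,u^2,\ldots,u^k,y)$. This tuple and all mixed terms have fewer than $k$ edges, so
$$T(u^1,u^2,\ldots,u^k,y)+T(v,u^2,\ldots,u^k,y)\equiv0.$$
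Hence a block may be exchanged for any block of the same value from an unused batch. If $y$ has no edges and does not use the first $2k$ batches, it follows that
$$\Psi(h_1,\ldots,h_k;y)=T(w_1(h_1),\ldots,w_k(h_k),y)\bmod1$$
is well defined, and is symmetric and additive in the $h_j$.

\smallskip\noindent\emph{A formula for $T$.}
We claim that, if the $\nu$-tuple $x$ has no $k+1$ disjoint edges, then
\begin{equation}\label{eq:matching}
T(x)\equiv\sum_{\{I_1,\ldots,I_k\}}\Psi\bigl(\beta(x_{I_1}),\ldots,\beta(x_{I_k});x_{\rm rest}\bigr),
\end{equation}
summed over sets of $k$ disjoint edges. We use induction on the number of edges. Each step uses one batch beyond the first $2k$, so there are enough batches. If the edges are pairwise disjoint, the claim follows from $(*_{e,k})$ and the exchange rule.

Otherwise, let $I$ be an edge meeting another edge. Take a block $v$ of value $-\beta(x_I)$ from an unused batch, and index it by $I$. For $A\subseteq I$, let $x^A$ be obtained by replacing $x_i$ with $v_i$ for $i\in A$. Then
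$$T(x+v)=\sum_{A\subseteq I}T(x^A).$$
The edges of $x+v$ are those of $x$ other than $I$. The edges of $x^A$ are those of $x$ disjoint from $A$, together with $I$ when $A=I$. So the induction hypothesis applies to every tuple here except $x^\emptyset=x$.

The right side of \eqref{eq:matching} satisfies the same identity. A matching containing $I$ contributes only for $A=\emptyset$ and $A=I$, with opposite signs. Any other matching contributes exactly for the sets $A$ disjoint from it. By multilinearity in the remaining vectors, these contributions add up to its contribution for $x+v$. This proves \eqref{eq:matching}.

\smallskip\noindent\emph{The subtraction.}
After a unimodular change of the $\beta_i$, we have $H=\bigoplus q_i^{-1}\ZZ/\ZZ$. Each $q_i\beta_i$ is $\equiv0$ on $F'$-null $e$-tuples. By induction on the order, after removing moderately many vertices,
$$q_i\beta_i=\beta_i'+Q^{-1}\sum\alpha\alpha',$$
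where $\beta_i',\alpha,\alpha'$ are integral and $Q\le m^{O(1)}$. Adjoin the forms $\alpha/(q_iQ)$ to $F'$. Then $\beta_i\equiv\beta_i'/q_i$ on $F'$-null tuples.

Let $h_i$ be the generator $1/q_i$ of the $i$th summand of $H$. For $i_1\le\cdots\le i_k$, put $\lambda_{i_1\ldots i_k}=T(w_1(h_{i_1}),\ldots,w_k(h_{i_k}),\cdot)$, and extend this symmetrically in the indices. Define
$$T'=\frac1{k!}\sum_{i_1,\ldots,i_k}\beta'_{i_1}\cdots\beta'_{i_k}\lambda_{i_1\ldots i_k}.$$
By symmetry, $T'(x)$ is a sum over unordered families $\{I_1,\ldots,I_k\}$ of disjoint $e$-sets, with no factor $1/k!$. Thus $T'$ has level $q$ and is $q$-decomposable.

Take $F'$ as the new $F_0$, and take the forms $\beta_i'/(qq_i)$ as the new forms of order $e$. On $F'$-null tuples, every old edge is a new edge. Let such a tuple $x$ have no $k+1$ disjoint new edges. A term of $T'(x)$ is $\equiv0$ unless all its $I_j$ are new edges. In that case $x_{\rm rest}$ has no edges, and the term equals $\Psi(\beta(x_{I_1}),\ldots,\beta(x_{I_k});x_{\rm rest})$. By \eqref{eq:matching}, $T'(x)\equiv T(x)$. Hence $T-T'$ satisfies $(*_{e,k+1})$.
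\end{proof}

\begin{corollary}\label{cor:heavy}
For moderate $t$ there is a moderate $L_0$, independent of $\cG$, with the following property. A form $T$ of level $m$ and order $\nu\in[2,d]$ is either $m$-decomposable, or has bias at most $2^{-t}$ on $\ZZ^{W_1}\times\cdots\times\ZZ^{W_\nu}$ for some independent set $W=W_1\sqcup\cdots\sqcup W_\nu$ with $|W|\le L_0$.
\end{corollary}

\begin{proof}
Greedily build a tuple from blocks of $\nu$ vectors with moderate supports, so that $T\not\equiv0$ on each block and $T\equiv0$ on every other $\nu$-subtuple. If this stops before $2^\nu t$ blocks, Theorem~\ref{thm:forms} applies, with $F$ consisting of contractions of $T$. Otherwise, let $W_j$ be the union of the supports of the $j$th vectors. A linear substitution turns $T$ into $\sum_ac_ay_{a,1}\cdots y_{a,\nu}$ modulo $1$, with all $c_a\notin\ZZ$. Each summand has bias at most $1-2^{1-\nu}$, and these biases multiply.
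\end{proof}

\section{Reduction to sparse polynomials}\label{sec:model}

The next theorem expresses any list through sparse polynomials and through polynomials that may be treated as free variables.

\begin{theorem}\label{thm:model}
Let $|V|\le m\log m$. Let $P=(P_1,\ldots,P_r)$ and $S^*$ be lists on $\{0,1\}^V$, with $S^*$ sparse. Let $\varepsilon$ be appreciable and $\Lambda$ moderate. After deleting at most $m/\Lambda$ variables, we can find a bounded $c\in\NN$, a moderate $\Lambda'\ge1$, a list $U$, a sparse list $S\supseteq S^*$, and polynomials $\Gamma_i\in\ZZ[u,s]$ without constant terms, such that the following hold.
\begin{enumerate}
\item[(i)] We have $cP_i=\Gamma_i(U,S)$. If each variable in $(u,s)$ is given as its weight the degree of the corresponding member of $(U,S)$, then $\Gamma_i$ has weight at most $\deg P_i$.
\item[(ii)] If $|Z|\le m/\Lambda'$, there are $X\subseteq V\setminus Z$ with $|X|\le m/\Lambda$ and a random $x\in\{0,1\}^X$ such that, for every $b\in\{0,1\}^{V\setminus X}$, the distributions modulo $cm$ of
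$$\bigl(cP(b+x),\,cS^*(b+x)\bigr)\quad\text{and}\quad\bigl(\Gamma(u,S(b+x)),\,cS^*(b+x)\bigr)$$
are within $\varepsilon$ in total variation. Here $u$ is uniform modulo $cm$ and independent of $x$.
\end{enumerate}
\end{theorem}

Its proof requires an inverse Littlewood--Offord estimate, which we obtain by the Fourier method of Hal\'asz \cite{Ha77}.

\begin{lemma}\label{lem:rows}
For appreciable $\beta$ there is a moderate $k$ such that, for every moderate $\rho\ge1$, there is a moderate $\Delta_1$ with the following property. Let $h\in\ZZ^I$ have independent $1$-spread coordinates, and let $(M_j)$ be a finite family in $(m^{-1}\ZZ/\ZZ)^I$. Suppose that, with probability at least $\beta$, we have $\|M_j\cdot h\|\le\rho/m$ for all but $E$ indices $j$. Then all but $2kE$ of the $M_j$ differ in at most $\Delta_1$ coordinates from an element of a fixed subgroup generated by fewer than $k$ of them.
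\end{lemma}

\begin{proof}
Put $\delta=\beta^2/768$, and take $k>(1+\log_2m)\log_2(1/\delta)$. Discard the indices for which the inequality fails with conditional probability greater than $1/(2k)$, given the event in the hypothesis. There are at most $2kE$ of them. It suffices to show that any $k$ remaining vectors have a nontrivial signed sum supported on at most $\Delta_1$ coordinates. A maximal subfamily without such a sum then generates the required subgroup.

The inequalities for $M_1,\ldots,M_k$ hold simultaneously with probability at least $\beta/2$. For $\xi\in(\ZZ/m)^k$, put $|\xi|^2=\sum_{i\in I}\|\sum_j\xi_jM_{j,i}\|^2$. Let $\xi$ be uniform on $[0,B-1]^k$, where $B=\lfloor m/(6k\rho)\rfloor$. Then
$$\EE\exp(-|\xi-\xi'|^2)\ge\EE_h\Bigl|\EE_\xi\ee\Bigl(\sum_j\xi_jM_j\cdot h\Bigr)\Bigr|^2\ge\frac\beta8.$$
So some subset $A$ of this box has density at least $\beta/16$ and moderate diameter. With $a=\lceil km/B\rceil$, the set $A+aA$ still has moderate diameter. By (F4), it has density at least $\delta$ in $(\ZZ/m)^k$. By (F3), this group splits into at most $1/\delta$ classes of moderate diameter.

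By the choice of $k$, there are distinct $\xi,\xi'\in\{0,1\}^k$ such that $2^i\xi$ and $2^i\xi'$ lie in the same class for all $0\le i\le\log_2m$. Each nonzero coordinate of $\sum(\xi_j-\xi'_j)M_j$ contributes at least $1/16$ to one of the moderate numbers $|2^i(\xi-\xi')|^2$. Hence there are moderately many such coordinates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Let $\cG$ be a graph of moderate degree on $V$ in which all monomials of $S^*$ are connected. Suppose that each monomial of $P$ induces at most $\nu$ components. This always holds with $\nu=d$, and we use induction on $\nu$. If $\nu=1$, then $P$ is sparse, and we take $S=(S^*,P)$ and $X=\emptyset$. Let $\nu\ge2$.

\smallskip\noindent\emph{Step 1: clusters and parameters.}
A \emph{cluster} is a nonempty connected set of at most $d$ vertices. The set $V^*$ of clusters has size $m$ times a moderate factor, at most. Two distinct clusters \emph{touch} if their union is connected. This defines a graph $\cG^*$ of moderate degree on $V^*$.

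For $\xi\in\ZZ^r$ and pairwise nontouching clusters $A_1,\ldots,A_\nu$, let $T^\circ_\xi(A_1,\ldots,A_\nu)$ be the coefficient of $\xi\cdot P/m$ at their union. Put
$$T_\xi(A_1,\ldots,A_\nu)=\sum_{A_j'\subseteq A_j}T_\xi^\circ(A_1',\ldots,A_\nu'),$$
summed over clusters $A'_j$. Both forms are defined to be zero on other $\nu$-sets of clusters. We choose parameters in the following order.
\begin{itemize}
\item A moderate $K$ such that $\beta=\exp(-K/32)$ satisfies $m^{r+|S^*|}(10\nu m^r\beta)^{2^{-\nu}}\le\varepsilon/2$. Let $k$ be given by Lemma~\ref{lem:rows}.
\item A sufficiently small $\lambda$ with $1/\lambda$ moderate, and then a sufficiently large moderate $t$. Let $L_0$ be given by Corollary~\ref{cor:heavy}.
\item A moderate $\Lambda_0\ge8dL_0r\Lambda\log_2m$. Put $E=m/(16k\Lambda_0)$.
\item A moderate $\rho$ with the following property. For any $rK^{\nu-1}$ integral linear forms on a cube, there is a random point $y$ such that each integer combination $L$ of them satisfies
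\begin{equation}\label{eq:linear}
|\EE\,\ee(L(y)/m)|\le2^{-K}
\end{equation}
unless all but $E$ coefficients of $L/m$ lie within $\rho/m$ of $\ZZ$. Such a $\rho$ exists by Lemma~\ref{lem:box} and \eqref{eq:smooth}.
\item The number $\Delta_1$ from Lemma~\ref{lem:rows}, and a moderate integer $\Delta$ such that $N=\lceil\Delta m/\Lambda_0\rceil$ is at least $8|V^*|\Delta_1$.
\end{itemize}

\noindent\emph{Step 2: decomposable combinations.}
Call $\xi$ \emph{rich} if $T_\xi$ has $N$ sets $W$ as in Corollary~\ref{cor:heavy}, each independent in the square of $\cG^*$, such that any two share at most one cluster and no cluster lies in more than $\Delta$ of them.

Suppose that $\xi$ is not rich. Take a maximal such family, and delete the vertices of all clusters occurring $\Delta$ times. There are at most $L_0m/\Lambda_0$ such clusters. Add a clique on each chosen $W$ to the square of $\cG^*$. By Corollary~\ref{cor:heavy}, $T_\xi$ is $m$-decomposable for the resulting graph. Delete also the vertices of the clusters removed in this decomposition.

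Start with the subgroup $Y=0$ of $(\ZZ/m)^r$. While some $\xi\notin Y$ is not rich, carry out these deletions and adjoin to $Y$ the parts of $\xi$ belonging to each degree. This happens at most $r\log_2m$ times and deletes at most $m/(4\Lambda)$ variables. At the end, every $\xi\notin Y$ is rich.

Enlarge $\cG$ to a graph $\cG'$ of moderate degree, by joining vertices of clusters that are adjacent in any of the graphs just used. Call clusters \emph{separated} if their union is disconnected in $\cG'$. M\"obius inversion in each argument carries the decompositions of $T_\xi$ over to $T_\xi^\circ$, on separated clusters. Grading by the total size of the clusters, we obtain decompositions for the parts of $\xi$ as well. It follows that all $T_\xi^\circ$ with $\xi\in Y$ vanish modulo $1$ on $F$-null tuples, where $F$ consists of the graded factors divided by $\nu!m$.

After a unimodular change of the $P_i$ within each degree, which we undo at the end, $Y=\bigoplus(m/q_i)\ZZ/m\ZZ$ with $q_i\mid m$. Apply Theorem~\ref{thm:forms} to the form $T^\circ_\xi$ of level $q_i$ belonging to the $i$th generator. Turn each factor into a polynomial, replacing a set of separated clusters by the monomial on its union. Split the factors into homogeneous parts, and retain the products of total degree $\deg P_i$. After moderately many further deletions, we get
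\begin{equation}\label{eq:decomp}
\nu!P_i=\sum_jF_{ij}F'_{ij}+H_i+\nu!q_iU_i.
\end{equation}
Here $U_i$ is homogeneous of degree $\deg P_i$, and $\deg H_i\le\deg P_i$. All monomials of $F_{ij}$, $F'_{ij}$, and $H_i$ have fewer than $\nu$ components in $\cG'$. Indeed, a monomial of $\nu!P_i-\sum F_{ij}F'_{ij}$ with $\nu$ components is a union of $\nu$ separated clusters, so its coefficient is divisible by $\nu!q_i$.

\smallskip\noindent\emph{Step 3: rich combinations.}
We claim that, for some moderate $\Lambda_1$ and every set $Z'$ with $|Z'|\le m/\Lambda_1$, there are $X_0\subseteq V\setminus Z'$ with $|X_0|\le m/(2\Lambda)$ and a random $x_0\in\{0,1\}^{X_0}$ such that
\begin{equation}\label{eq:rich}
\bigl|\EE\,\ee\bigl((\xi\cdot P/m+g)(b+x_0)\bigr)\bigr|\le\tfrac12\varepsilon m^{-r-|S^*|}.
\end{equation}
This is to hold for all $\xi\notin Y$, all real combinations $g$ of $S^*$, and all $b\in\{0,1\}^{V\setminus X_0}$.

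Discard the clusters meeting $Z'$ or its $\cG$-neighbourhood. For large $\Lambda_1$, each $\xi\notin Y$ retains at least $N/2$ of its sets $W$. Independently, mark each remaining cluster with probability $\lambda$, and give it a uniform part in $[1,\nu]$ and a uniform label in $[1,K]$. Let $X_j$ consist of the marked clusters of part $j$ touching no other marked cluster. Let $X_0$ be the union of all these clusters and their $\cG$-neighbourhoods. For small $\lambda$, we have $|X_0|\le m/(2\Lambda)$ with probability at least $2/3$. For a fixed $W$, the events $A\in X_j$ with $A\in W_j$ are independent, and each has probability at least $\lambda/(2\nu)$.

The point $x_0$ will be constant on each cluster in $\bigcup X_j$ and zero elsewhere. Let $y_j\in\{0,1\}^{X_j}$ record its values. For $j<\nu$, assign an independent fair bit $\sigma_{j,a}$ to all clusters of part $j$ and label $a$; let $1_{j,a}$ be their indicator vector. Choose $y_\nu$ as in \eqref{eq:linear}, for the forms
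$$mT_{e_i}(1_{1,a_1},\ldots,1_{\nu-1,a_{\nu-1}},\cdot),$$
where $e_1,\ldots,e_r$ is the standard basis. As a polynomial in $y$, the phase in \eqref{eq:rich} has degree at most $\nu$. Its coefficients of degree $\nu$ are given by $T_\xi$, whatever $b$ and $g$ are. By (F2), the $2^\nu$th power of the left side of \eqref{eq:rich} is at most $2^{-K}+\Pr_{\sigma,\sigma'}(\mathcal B_\xi)$. Here $\mathcal B_\xi$ is the event that all but $E$ coefficients of $T_\xi(h_1,\ldots,h_{\nu-1},\cdot)$ on $X_\nu$ lie within $\rho/m$ of $\ZZ$.

We show that $\Pr(\mathcal B_\xi)\le2\nu\beta$ when the marks, parts, and labels are also random. Except with probability $2(\nu-1)\beta$, each $\sigma_j-\sigma_j'$ has at least $K/8$ zeros and $K/8$ ones. Fix such $\sigma,\sigma'$. Given the marks and parts, the $h_j$ then have independent $1$-spread coordinates. Suppose that $\mathcal B_\xi$ has probability at least $2\beta$.

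Condition on everything except the labels in $X_1$ and $X_\nu$. With probability at least $\beta$, Lemma~\ref{lem:rows} applies to the columns of the matrix $T_\xi(\cdot,h_2,\ldots,h_{\nu-1},\cdot)$ on $X_1\times X_\nu$. At most $2kE\Delta\le N/8$ of the sets $W$ contain an exceptional column. At most $|V^*|\Delta_1\le N/8$ contain both indices of an exceptional entry in another column, because a pair lies in at most one $W$. On every other $W$, the columns lie in a subgroup with fewer than $k$ generators, so the matrix has bias at least $m^{-k}$.

For some fixed $W$, this restricted matrix therefore has expected bias at least $\beta m^{-k}/2$. Apply Lemma~\ref{lem:change}(i) conditionally on the marks and parts, and then restrict the middle arguments to $W$. We find that $T_\xi$ has appreciable expected bias on the sets $W_j\cap X_j$. By Lemma~\ref{lem:change}(ii), its bias on $W_1,\ldots,W_\nu$ is appreciable, with a bound independent of $t$. This contradicts the choice of $t$.

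By Markov's inequality, we can now fix the marks, parts, and labels so that $|X_0|\le m/(2\Lambda)$ and $\sum_\xi\Pr_{\sigma,\sigma'}(\mathcal B_\xi)\le6\nu m^r\beta$. The choice of $K$ gives \eqref{eq:rich}.

\smallskip\noindent\emph{Step 4: the induction.}
Apply the induction hypothesis to $S^*$ and the list consisting of the $F_{ij}$, the $F'_{ij}$, and the homogeneous parts of the $H_i$. Use the graph $\cG'$, the modulus $\nu!m$, the error $\varepsilon/2$, and a large constant multiple of $\Lambda+\Lambda_1$ in place of $\Lambda$. We obtain a constant $c'$ and polynomials $\Gamma_{F_{ij}},\Gamma_{F'_{ij}},\Gamma_{H_i}$. Put $c=\nu!c'^2$ and
$$\Gamma_i=\sum_j\Gamma_{F_{ij}}\Gamma_{F'_{ij}}+c'\Gamma_{H_i}+cq_iu_i,$$
where the new variable $u_i$ stands for $U_i$. This gives (i).

Take $\Lambda'$ sufficiently large, and let $Z$ be given. The induction supplies $X'$ and a random $x'$. Apply Step~3 with $Z'$ consisting of $Z$, $X'$, and all variables deleted since $Y$ was fixed. Put $X=X_0\cup X'$ and $x=x_0+x'$, with independent summands.

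For fixed $x'$, Fourier inversion and \eqref{eq:rich} show that adding independent uniform multiples of $q_i$ to the $P_i$ changes the joint distribution of $(P,S^*)$ modulo $m$ by at most $\varepsilon/2$. By \eqref{eq:decomp}, this replaces $U_i$ by $u_i$. For fixed $x_0$, the induction hypothesis makes the remaining replacements with a further error of $\varepsilon/2$. This proves (ii).
\end{proof}

\section{Solution of Problem~\ref{prob}}\label{sec:main}

\begin{theorem}\label{thm:main}
For all $d,r\in\NN$ there is a constant $C(d,r)$ such that every finite abelian group $G$ of rank at most $r$ satisfies
$$\DD_d(G)\le C(d,r)\exp(G).$$
\end{theorem}

Suppose that this fails for some $d$ and $r$. We first choose a minimal counterexample, then prove two equidistribution estimates, and finally produce a nonzero solution.

\subsection{A minimal counterexample}

By a \emph{system} we mean a sequence of the following data. The set $V$ satisfies $|V|/m\to\infty$ and $|V|\le m\log m$. The modulus is factored as $m=m_1m_2$, with $\log m=O(\log m_2)$. There are lists $R,P,S^*$, where $P$ and $S^*$ have bounded length and $S^*$ is sparse, and $0$ is the only point of $\{0,1\}^V$ with
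\begin{equation}\label{eq:system}
R\equiv0\pmod{m_1},\qquad P\equiv0,\quad S^*\equiv0\pmod m.
\end{equation}
Finally, one of two conditions holds.
\begin{enumerate}
\item[(I)] The integer $m_2$ is squarefree and coprime to $m_1$, its least prime factor tends to infinity, and $R$ has bounded length.
\item[(II)] The integer $m_2$ divides $m_1$.
\end{enumerate}

Systems exist. Indeed, $G$ embeds in $C_{\exp(G)}^r$, so our assumption gives $r$ congruences with only the zero solution and with $|V|/m\to\infty$. Multiplying the modulus by a slowly growing integer and deleting variables, we arrange that $m\to\infty$ and $|V|\le m\log m$. Let $P$ consist of the homogeneous components, and let $R$ and $S^*$ be empty. If the product of the primes dividing $m$ exactly once is at least $\sqrt m$, omit those below $\log\log m$ to get (I). Otherwise (II) holds with some $m_2\ge m^{1/6}$. We pass to subsequences freely.

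Choose a system for which $(|P_{(d)}|,\ldots,|P_{(1)}|,|S^*|)$ is constant and lexicographically least. Put
$$\delta_0=m^{-2k(d,|R|+|P|+|S^*|)},$$
with the function $k$ of Lemma~\ref{lem:density}. This is appreciable, and in case (I) it is $m^{-O(1)}$.

Apply Theorem~\ref{thm:model} to $(R,P)$ and $S^*$, with $\varepsilon=\delta_0/4$ and $\Lambda=1$. Put $M=cm$. Apply Lemma~\ref{lem:box} to $S$, $M$, and $\Lambda'$, and take $X$ and $x$ for the resulting set $Z$. Substitute $\sum s_iv_i$ for the sparse variables of $\Gamma$, giving $s_i$ the weight $\deg S_i'$. We keep the notation $\Gamma=(\Gamma_R,\Gamma_P)$. On $\{0,1\}^{V\setminus Z}$,
$$c(R,P)\equiv\Gamma(U,S'),\qquad S^*\equiv\pi S'\pmod M,$$
where the integer matrix $\pi$ respects degrees.

For an integer vector $\alpha$, consider the terms of weight $w$ in $\alpha\cdot\Gamma_{P_{(w)}}$. Let $\Theta_w(\alpha)$ be the coefficient vector of the $u$-variables of weight $w$. Group the nonlinear terms by the multiset $\{w_1,\ldots,w_\nu\}$ of weights of their variables, which we call their \emph{type}. Each group has a $\nu$-linear \emph{polarization}, obtained by differencing once in the variables of each weight $w_j$.

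\begin{lemma}\label{lem:minimal}
The following bounds hold uniformly, for each $w\in[1,d]$.
\begin{enumerate}
\item[(a)] Fix $C$. If $\eta\cdot S^*_{(w)}$ vanishes modulo $m_2$ after deleting at most $Cm$ variables, then $\eta$ has order $m^{o(1)}$ modulo $m_2$.
\item[(b)] In case {\rm(II)}, if $\Theta_w(\alpha)\equiv0\pmod{m_2}$, then $\alpha$ has order $m^{o(1)}$ modulo $m_2$.
\item[(c)] In case {\rm(I)}, fix $\rho$. Call a prime $p\mid m_2$ exceptional if some $\alpha\not\equiv0\pmod p$ has $\Theta_w(\alpha)\equiv0\pmod p$, and all its polarizations $\theta$ satisfy $\bias(\theta/p)\ge p^{-\rho}$. The product of the exceptional primes is $m^{o(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a bound fails, then along a subsequence we obtain $q\mid m_2$ with $\log m=O(\log q)$, and a vector primitive modulo $q$ having the stated property modulo $q$. In (a) and (b), divide a vector of order $q$ by $m_2/q$. In (c), use the Chinese remainder theorem. We may lift the vector to a primitive one modulo $m$ and complete it to an invertible matrix. Thus we may assume that the combination in question is a member of its list.

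We construct a smaller system, with modulus $M$ and with $q$ in place of $m_2$. This preserves condition (I) or (II) and strengthens all the congruences. Polynomials added to a list are first split into homogeneous parts.

In (a), the member of $S^*$ equals $qP'$ after the deletions. Remove it and put $P'$ into $R$.

In (b) and (c), delete $Z$. The member $P_1$ then satisfies
$$cP_1\equiv qP'+S_1+H+Q\pmod M,$$
where $S_1$ is sparse, $\deg H<w$, and $Q$ collects the nonlinear terms of weight $w$. Remove $P_1$, and put $P'$ into $R$, $S_1$ into $S^*$, and $H$ into $P$. In (b), also put $U$ and $S'$ into $R$. Since $M\mid(M/q)^2$, this forces $Q\equiv0\pmod M$.

In (c), we use Mili\'cevi\'c's theorem \cite{Mi19}. It says that a $\nu$-linear form over $\mathbb F_p$ with bias at least $p^{-\rho}$ is a sum of $O_{\nu,\rho}(1)$ products of two multilinear forms in complementary nonempty sets of arguments, with a bound independent of $p$. As $p>d$, each group of terms is a unit multiple of its polarization on the diagonal. After changing $P'$, the Chinese remainder theorem therefore lets us write $Q=\sum F_jF_j'$, with boundedly many terms and with each $F_j$ of positive weight less than $w$. Put the $F_j$ into $P$.

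In all cases, the new congruences imply the old ones. This contradicts minimality.
\end{proof}

\subsection{Two equidistribution estimates}

Put $j=|S^*|$, and fix $\kappa>0$ such that
\begin{equation}\label{eq:kappa}
m^{20d(j+1)\kappa}\le m_2.
\end{equation}

\begin{lemma}\label{lem:weyl}
Let $\theta$ be $\nu$-linear of level $m_2$ in moderately many variables, where $2\le\nu\le d$. Let the $y_i$ be independent and uniform on boxes with sides at least $m_2m^{-2\kappa}$, and put $h_i=y_i-y_i'$. If $\EE\,\ee(\theta(h))\ge m^{-\omega}$, then $\bias(\theta)\ge m^{-O(1)}$. The implied constant depends only on $\omega$, $\kappa$, and $d$.
\end{lemma}

\begin{proof}
Use the last expression in (F2). Each coefficient of $\theta(h_1,\ldots,h_{\nu-1},\cdot)$ at distance more than $m^{3\kappa}/m_2$ from $\ZZ$ contributes a factor at most $m^{-\kappa}$. So with probability $m^{-O(1)}$ there are only $O(1)$ such coefficients.

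For $a=\lceil m^{3\kappa}\rceil$, the vectors $h_i+ah_i'$ have joint density at most $2$ modulo $m_2$, by (F4). By (F1) and \eqref{eq:kappa}, uniform $z_1,\ldots,z_{\nu-1}$ therefore have the following property with probability $m^{-O(1)}$: all but $O(1)$ coefficients of $\theta(z,\cdot)$ lie within $m_2^{-1/2}$ of $\ZZ$.

Fix $z_2,\ldots,z_{\nu-1}$, and let $Y$ be the group of coefficient vectors modulo $1$ obtained as $z_1$ varies. There are $m^{O(1)}$ choices for the exceptional positions and their values. Hence, for a proportion $m^{-O(1)}$ of the choices of $z_2,\ldots,z_{\nu-1}$, the group $Y$ has a subset of density $m^{-O(1)}$ and diameter at most $2m_2^{-1/2}$ in the supremum metric. Split $Y$ into $m^{O(1)}$ classes by (F3), and put $g=\lfloor m_2^{1/3}\rfloor$.

If $y$, $gy$, and $g^2y$ all have norm at most $4m_2^{-1/2}$, then $y$ has norm at most $4m_2^{-1/2}g^{-2}<1/m_2$, so $y=0$. An element $y\in Y$ is thus determined by the classes of $y$, $gy$, and $g^2y$. This gives $|Y|\le m^{O(1)}$. Since $\bias(\theta)=\EE|Y|^{-1}$, the lemma follows.
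\end{proof}

Let $k=|S'|$. Let $\Xi$ be the set of row vectors $a\in(\ZZ/M)^k$ such that
\begin{equation}\label{eq:xi}
qa\equiv\eta\pi\pmod{m_2}\quad\text{for some }\eta\in\ZZ^j\text{ and }1\le q\le m^\kappa.
\end{equation}
The next lemma controls the sparse polynomials using only $O(m)$ further variables.

\begin{lemma}\label{lem:steer}
Fix $\omega\in\NN$. There are a random nonzero $b\in\{0,1\}^{V\setminus(Z\cup X)}$ and an independent $z$ as in \eqref{eq:smooth}, with $K\ge d$, such that for each $x\in\{0,1\}^X$ the vector $s=S'(b+x)+z^0+z$ satisfies
$$\sum_{a\in\Xi\setminus\{0\}}|\EE\,\ee(a\cdot s/M)|\le m^{-\omega}.$$
\end{lemma}

\begin{proof}
Choose a moderate $K\ge d$ with $M^k2^{-K}\le m^{-\omega}/2$. By \eqref{eq:smooth}, it remains to treat the \emph{small} vectors: those $a\in\ZZ^k$ satisfying \eqref{eq:xi} and $|a_i|\le KM/B$. This bound is moderate.

Any $j+1$ small vectors are linearly dependent. Indeed, each of their maximal minors becomes divisible by $m_2$ on multiplication by $q_1\cdots q_{j+1}$, so it vanishes by \eqref{eq:kappa}. Consequently, there are moderately many small vectors. Their parts of a given weight are again small. Let $E_w$ be the real span of the small vectors of weight $w$.

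Each $w$-set $A\subseteq V\setminus(Z\cup X)$ defines a functional $a\mapsto a\cdot S_A'$ on $E_w$. Choose pairwise disjoint $w$-sets in batches of at most $j$, closing a batch when its functionals span those of all $w$-sets on the unused variables. The spans of successive batches decrease. For any fixed integer $C$, we can thus stop after $O(m)$ batches so that the last $Cm$ have the same span. Let $\mathcal A_w$ consist of the sets in these last batches. Do this for each $w$ on disjoint variables.

Let $L_w\subseteq\ZZ^{\mathcal A_w}$ be generated by the vectors $(a\cdot S_A')_A$, with $a\in E_w$ small. A nonzero element of $L_w$ is nonzero on every batch, so it has $\ell^1$-norm at least $Cm$.

A nonzero small $a\in E_w$ has nonzero image in $L_w$. Otherwise $a\cdot S'$ would vanish after $O(m)$ deletions. By Lemma~\ref{lem:minimal}(a), the part of weight $w$ of $\eta$ in \eqref{eq:xi} would have order $n=m^{o(1)}$ modulo $m_2$. Then $nqa\equiv0\pmod{m_2}$, which is impossible by size.

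Take a reduced basis $(l_i)$ of $L_w$. Since its rank is at most $j$, we have $\|\sum t_il_i\|_1\ge c_jCm\max|t_i|$ for real $t_i$, where $c_j>0$ depends only on $j$. By the Hahn--Banach theorem, there are real vectors $\tau^{(i)}$ with
$$l_{i'}\cdot\tau^{(i)}=2^wM\delta_{ii'},\qquad\|\tau^{(i)}\|_\infty=O(1/C).$$
Put $N=2\omega+4$ and $\tau=\sum\varphi_i\tau^{(i)}$. Here each $\varphi_i$ is a sum of $dN$ uniform variables on the real interval $[0,1]$, and all of these are independent, also for different $w$. For large fixed $C$, we have $|\tau_A|\le1$.

Given $\tau$, choose $b$ independently on the sets $A\in\bigcup\mathcal A_w$, with density
$$1+\tau_A\prod_{v\in A}(2b_v-1)$$
relative to the uniform distribution on $\{0,1\}^A$. As $|V|/m\to\infty$, there is a variable left over. Set it equal to $1$, and set all other coordinates of $b$ to zero. The conditional mean of $\prod_{v\in I}(2b_v-1)$, for a set $I$ of random coordinates, is $\prod_{A\subseteq I}\tau_A$ if $I$ is a union of chosen sets $A$. Otherwise it is zero.

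Let $a\ne0$ be small, with highest weight $w$, and put $f=a\cdot S'(b+x)/M$. Since $f$ has degree at most $w$, its conditional mean is
$$\bar f=\sum_in_i\varphi_i+\bar f_0.$$
The sum runs over the parameters of weight $w$, the integers $n_i$ are not all zero, and $\bar f_0$ depends only on parameters of smaller weight.

By sparsity, each of the $O(m)$ chosen sets can change $f$ by at most $m^{-1+o(1)}$. The bounded differences inequality gives $\EE|f-\bar f|^N\le m^{-N/2+o(1)}$. By Taylor's formula,
$$\EE(\ee(f)\mid\tau)=\ee(\bar f)\,\Phi(\varphi)+O(m^{-\omega-1}),$$
where $\Phi$ is a polynomial of degree less than $dN$. The function $t\mapsto\EE\,\ee(t\varphi_i)$ has a zero of order $dN$ at each nonzero integer. Hence the main term has mean zero. Summing over the moderately many small vectors completes the proof.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
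For $s\in(\ZZ/M)^k$, put
$$\phi(s)=\Pr_u\bigl(\Gamma_R(u,s)\equiv0\bmod cm_1,\ \ \Gamma_P(u,s)\equiv0\bmod M,\ \ \pi s\equiv0\bmod M\bigr).$$
By Lemma~\ref{lem:density}, its uniform mean $\delta$ is at least $\delta_0$. In case (I), choose $\omega$ with $m^{-\omega}\le\delta_0/4$. In case (II), take $\omega=1$. Let $s$ be the random vector from Lemma~\ref{lem:steer}. We shall prove that, for every $x$,
\begin{equation}\label{eq:goal}
\EE\,\phi(s)\ge\delta_0/2.
\end{equation}
Theorem~\ref{thm:model}(ii) then shows that the nonzero point $b+x_z+x$ satisfies \eqref{eq:system} with probability at least $\delta_0/2-\varepsilon>0$, a contradiction.

By orthogonality, $\phi$ is an average of functions $\phi_f(s)=\EE_u\ee(f(u,s))$, where
$$f=\frac{\gamma\cdot\Gamma_R}{cm_1}+\frac{\alpha\cdot\Gamma_P+\eta\pi s}{M}.$$
Let $q$ be the order of $\alpha$ modulo $m_2$. If $q\le m^\kappa$, then $\phi_f$ is $\ee(\eta\pi s/M)$ times a function of period $cm_1q$. Its Fourier support is therefore contained in $\Xi$.

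Suppose that $q>m^\kappa$. Let $n_w$ be the order modulo $m_2$ of the part of $\alpha$ in degrees at least $w$, so that $n_1=q$ and $n_{d+1}=1$. Choose the largest $w$ with $n_w/n_{w+1}\ge m^{\kappa/d}$, and put $n=n_{w+1}\le m^\kappa$. Then $n\alpha_{(w)}$ has order $n_w/n$ modulo $m_2$. Adding $cm_1n$ to a $u$-variable of weight $w$ changes $f$, modulo $1$, by the corresponding coordinate of $\Theta_w(n\alpha_{(w)})/m_2$. Thus $\phi_f=0$ unless
\begin{equation}\label{eq:theta}
\Theta_w(n\alpha_{(w)})\equiv0\pmod{m_2}.
\end{equation}

In case (II), Lemma~\ref{lem:minimal}(b) excludes \eqref{eq:theta}. So $\phi$ has Fourier support in $\Xi$. Since $\phi\ge0$, its Fourier coefficients are at most $\delta$ in absolute value. Lemma~\ref{lem:steer} gives $\EE\,\phi(s)\ge\delta(1-1/m)$, and \eqref{eq:goal} follows.

In case (I), assume \eqref{eq:theta}, and fix a large $\rho$. Every prime $p\mid n_w/n$ is coprime to $cm_1n$. It satisfies $\alpha_{(w)}\not\equiv0$ and $\Theta_w(\alpha_{(w)})\equiv0$ modulo $p$. There are at most $2^d$ types. By Lemma~\ref{lem:minimal}(c), the polarization $\theta_0$ of some type $\{w_1,\ldots,w_\nu\}$ therefore has $\bias(\theta_0/p)<p^{-\rho}$ for a set of these primes with product at least $m^{\kappa'}$, where $\kappa'=\kappa/(d2^{d+1})$. The form $\theta=(cm_1n)^\nu\theta_0/M$ has level $m_2$, and the Chinese remainder theorem gives
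\begin{equation}\label{eq:smallbias}
\bias(\theta)\le m^{-\kappa'\rho}.
\end{equation}

Recall that $u$ is uniform and that $z$ is a sum of at least $d$ independent uniform points of a box. Condition on $b$, on the residues of these points modulo $cm_1n$, and on the coordinates not needed below. This writes the distribution of $(u,s)$ as a mixture of distributions
$$y_0+cm_1n(y_1+\cdots+y_\nu).$$
Here $y_0$ is fixed, and the $y_i$ are independent and uniform on boxes in the variables of weight $w_i$, with sides at least $m_2m^{-2\kappa}$.

Modulo $1$, the terms of $f$ coming from $R$ and from the members of $P$ of degree above $w$ are now constant. The terms from $\pi$ are linear, while $\nu\ge2$. All other terms have weight at most $w=\sum w_i$. Hence the alternating sum in (F2) is exactly $\theta(h)$. For large $\rho$, Lemma~\ref{lem:weyl} and \eqref{eq:smallbias} give $|\EE\,\phi_f(s)|\le m^{-\omega}$. The same argument applies when $s$ is uniform.

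Thus, if $q>m^\kappa$, the mean $\EE\,\phi_f(s)$ is within $2m^{-\omega}$ of the uniform mean of $\phi_f$. For $q\le m^\kappa$ this follows from Lemma~\ref{lem:steer}. Averaging over $f$ gives $\EE\,\phi(s)\ge\delta-2m^{-\omega}\ge\delta_0/2$. This proves \eqref{eq:goal} and the theorem.
\end{proof}

Together with \eqref{eq:lower}, the case $r=1$ answers Problem~\ref{prob}.

\begin{corollary}\label{cor:sets}
For all $d,m\in\NN$,
$$d(m-1)+1\le f_d(m)=\DD_d(C_m)\le C(d,1)\,m.$$
\end{corollary}

The solution can also be taken to use almost all of the variables.

\begin{corollary}
Let the edges of a finite $d$-uniform hypergraph be labelled by elements of a finite abelian group $G$ of rank at most $r$. One can remove fewer than $C(d,r)\exp(G)$ vertices so that the labels of the remaining edges have sum zero.
\end{corollary}

\begin{proof}
Let $P(x)$ be the sum of the labels induced on the support of $x$, and take a zero $x_0$ of $P$ with maximal support. On the other variables, the polynomial $P(x_0+y)$ has degree at most $d$ and vanishes only at $y=0$. There are therefore fewer than $\DD_d(G)$ such variables.
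\end{proof}

\end{document}
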